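\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=black,citecolor=blue}

\title{Small Laplacian Eigenvalues and Domination in Trees:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
Let $\gamma(T)$ be the domination number of a tree $T$, and let $\mu(T)$ count its Laplacian eigenvalues in $[0,1)$. Rajendraprasad and Sankaranarayanan [arXiv:2510.20318] proved that $1\leqslant\gamma(T)/\mu(T)<4/3$ by analysing a weight-propagation algorithm. We give a short, self-contained proof of their theorem. We contract $T$ around a packing to a tree $H$ with at least $\gamma(T)$ vertices. More than three quarters of the Laplacian eigenvalues of $H$ are at most $4$, and an explicit lift of vectors from $H$ to $T$ shows that $T$ has at least as many Laplacian eigenvalues below $1$. The same packing also gives a quick proof of their bound for high-degree trees.
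\end{abstract}

\section{Introduction}

All graphs here are finite and simple. The \emph{Laplacian matrix} of a graph $G$ is $L(G)=D(G)-A(G)$, where $A(G)$ is the adjacency matrix and $D(G)$ is the diagonal matrix of the degrees $d(v)$. For an interval $I$, we write $m_GI$ for the number of eigenvalues of $L(G)$ in $I$, with multiplicity, and we put $\mu(G)=m_G[0,1)$.

The \emph{closed neighbourhood} $N[v]$ consists of $v$ and its neighbours. A set of vertices is \emph{dominating} if its closed neighbourhoods cover $V(G)$, and it is a \emph{packing} if they are pairwise disjoint. The least size of a dominating set is the \emph{domination number} $\gamma(G)$. Hedetniemi, Jacobs and Trevisan compared $\mu$ and $\gamma$ in 2016.

\begin{lemma}[\cite{HJT}]\label{lem:HJT}
Every graph $G$ satisfies $\mu(G)\leqslant\gamma(G)$.
\end{lemma}

Cardoso, Jacobs and Trevisan \cite{CJT} found that $\gamma/\mu$ is unbounded on general graphs, and asked whether it is bounded on trees. Rajendraprasad and Sankaranarayanan settled the question with the best possible constant.

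\begin{theorem}[\cite{RS}]\label{thm:main}
Every tree $T$ satisfies
\[1\leqslant\frac{\gamma(T)}{\mu(T)}<\frac43.\]
\end{theorem}

Their proof first reduces to trees without adjacent vertices of degree two. It then adds a weight propagation to the diagonalization algorithm of \cite{JT,BRT}, and checks, through an analysis of local configurations and their pivots, that the weights produce a dominating set.

The contribution of this paper is a proof that needs no such reduction, diagonalization or list of configurations. It can be summarized in one line. From $T$ we obtain a tree $H$ by contraction, and show that
\[
\mu(T)\;\geqslant\;m_H[0,4]\;>\;\tfrac34|V(H)|\;\geqslant\;\tfrac34\gamma(T).
\]
The first inequality is the new step, and it comes from a single family of test vectors. The second is a special case of a theorem of Guo \cite{Guo}, and the third comes from a theorem of Meir and Moon \cite{MM}. We prove all three, as well as Lemma~\ref{lem:HJT}, using no outside result beyond the spectral theorem.

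Our starting point, a large packing, also gives a short proof of the second theorem of \cite{RS}.

\begin{definition}
In a tree $T$, the vertices of degree one are \emph{leaves}, their neighbours are \emph{penultimate}, and all remaining vertices are \emph{deep}. There are $p(T)$ penultimate vertices.
\end{definition}

\begin{theorem}[\cite{RS}]\label{thm:high}
Let $k\geqslant3$, and let $T$ be a tree with no deep vertex of degree less than $k$. Then
\[\gamma(T)<\left(1+\frac1{(k-2)(k+1)}\right)p(T).\]
\end{theorem}

\paragraph{Background.}
In 1975, Meir and Moon \cite{MM} proved that a largest packing of a tree has exactly $\gamma(T)$ vertices. In 1990, Grone, Merris and Sunder \cite{GMS} showed that $\mu(T)\geqslant p(T)$ for trees with at least three vertices. In 2007, Guo \cite{Guo} proved that the $j$-th largest Laplacian eigenvalue of an $n$-vertex tree is at most $\lceil n/j\rceil$. Its consequences for the eigenvalue $4$ are discussed by Nakatsukasa, Saito and Woei \cite{NSW}.

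Two papers from 2026 are close to ours in method. Wang \cite{Wang} builds on \cite{RS} to determine the maximum of $7\gamma-9\mu$ over trees of each order, and describes the nearly extremal subcubic trees by suppressing maximum packings inside the components formed by deep vertices. Guo, Hu and Tang \cite{GHT}, who relate $\mu$ to the diameter, use the consequence of \cite{GMS} that $\mu(T)\geqslant m_H[0,1)$ whenever $H$ is a contraction of $T$. Our Lemma~\ref{lem:lift} shows that $[0,1)$ can be enlarged to $[0,4]$ when each contracted set contains a closed neighbourhood. We have not found this step, or another proof of Theorem~\ref{thm:main}, in the literature.

\paragraph{Organization of the paper.}
Section~\ref{sec:var} records the linear algebra that we need and proves Lemma~\ref{lem:HJT}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The later sections are not needed for that proof: Section~\ref{sec:tight} verifies that $4/3$ is optimal, Section~\ref{sec:high} proves Theorem~\ref{thm:high}, and Section~\ref{sec:end} closes with some remarks.

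\section{The Variational Principle}\label{sec:var}

For $x\in\R^{V(G)}$, write
\[Q_G(x)=x^{\mathsf T}L(G)x=\sum_{uv\in E(G)}(x_u-x_v)^2 .\]
We count eigenvalues with the following form of the Courant--Fischer principle.

\begin{lemma}\label{lem:var}
Let $U$ be a subspace of $\R^{V(G)}$.
\begin{enumerate}
\item[(a)] If $Q_G(x)\geqslant\|x\|^2$ on $U$, then $\mu(G)\leqslant\operatorname{codim}U$.
\item[(b)] If $Q_G(x)\leqslant\|x\|^2$ on $U$, and no nonzero $x\in U$ satisfies $L(G)x=x$, then $\mu(G)\geqslant\dim U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_-$ be spanned by the eigenvectors with eigenvalue less than $1$, and $E_+$ by those with eigenvalue at least $1$. Then $\dim E_-=\operatorname{codim}E_+=\mu(G)$. A nonzero $x\in E_-$ has $Q_G(x)<\|x\|^2$, so $U\cap E_-=\{0\}$ in (a). Any $x\in E_+$ has $Q_G(x)\geqslant\|x\|^2$, with equality only if $L(G)x=x$, so $U\cap E_+=\{0\}$ in (b).
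\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:HJT}}]
Let $x$ vanish on a fixed minimum dominating set. Each vertex $v$ outside this set has an edge into it, and that edge contributes $x_v^2$ to $Q_G(x)$. Hence $Q_G(x)\geqslant\|x\|^2$, and Lemma~\ref{lem:var}(a) applies.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\subsection{Two Known Facts About Trees}

The first fact is one direction of the theorem of Meir and Moon, and we give the standard greedy proof.

\begin{lemma}[\cite{MM}]\label{lem:pack}
Every tree $T$ has a packing $S$ with $|S|\geqslant\gamma(T)$.
\end{lemma}

\begin{proof}
Root $T$ and scan its vertices in order of non-increasing depth. Put a vertex into $S$ if it is at distance at least $3$ from all the vertices already in $S$. Then $S$ is a packing. Every vertex $v$ is within distance $2$ of some $s\in S$ whose depth is at least that of $v$, so $v$ is $s$ itself or the parent, a sibling or the grandparent of $s$. Therefore the parents of the vertices of $S$ dominate $T$, where the root counts as its own parent.
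\end{proof}

The second fact says that $m_H[0,4]>3n/4$ for every $n$-vertex tree $H$. This is the case $j=\lceil n/4\rceil$ of Guo's theorem, and we prove it by cutting the tree into small pieces.

\begin{lemma}[\cite{Guo}]\label{lem:four}
For every tree $H$ on $n$ vertices, there is a subspace $W\subseteq\R^{V(H)}$ with $\dim W>3n/4$ on which $Q_H(a)\leqslant4\|a\|^2$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that the inequality can be forced by fewer than $n/4$ homogeneous linear equations on $a$. If $n\leqslant4$, no equation is needed, because
\[Q_H(a)\leqslant Q_{K_n}(a)=n\|a\|^2-\Big(\sum_v a_v\Big)^2\leqslant4\|a\|^2.\]
Let $n\geqslant5$. Root $H$, and let $H_v$ denote the subtree formed by $v$ and its descendants. Choose $v$ of greatest depth such that $H_v$ has at least four vertices.
\begin{itemize}
\item If $H_v$ has exactly four vertices, then $v$ has a parent $u$. Impose $a_v=a_u$, and cut $H$ into two pieces by deleting the edge $uv$.
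\item Otherwise impose $a_v=0$, and cut $H$ at $v$. For each child $c$ of $v$, one piece is $H_c$ together with the edge $cv$; it has at most four vertices by the choice of $v$. The last piece is $H$ without the proper descendants of $v$.
\end{itemize}
In either case, the imposed equation makes both $Q_H(a)$ and $\|a\|^2$ equal to the sums of the corresponding quantities over the pieces. The piece containing the root has at most $n-4$ vertices, so fewer than $(n-4)/4$ further equations force the inequality on it. Every other piece has at most four vertices and needs no equation.
\end{proof}

\subsection{Lifting Vectors From a Contracted Tree}\label{sec:lift}

Let $T$ be a tree with at least two vertices, and let $S$ be a nonempty packing of $T$. Extend the disjoint sets $N[s]$, $s\in S$, to a partition of $V(T)$ into connected \emph{parts} $V_s\supseteq N[s]$, by repeatedly adding an unassigned vertex to a part that contains one of its neighbours. Contracting each part gives a tree $H$ with vertex set $S$. Its edges correspond bijectively to the edges of $T$ between different parts.

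\begin{definition}
The \emph{lift} of $a\in\R^S$ is the vector $\hat a\in\R^{V(T)}$ that equals $2a_s$ at $s$ and $a_s$ on $V_s\setminus\{s\}$, for each $s\in S$.
\end{definition}

The map $a\mapsto\hat a$ is linear and injective.

\begin{lemma}\label{lem:lift}
For every $a\in\R^S$,
\[Q_T(\hat a)-\|\hat a\|^2\leqslant Q_H(a)-4\|a\|^2.\]
\end{lemma}

\begin{proof}
Each of the $d(s)$ edges of $T$ at $s$ lies inside $V_s$ and contributes $a_s^2$ to $Q_T(\hat a)$. The other edges inside $V_s$ contribute nothing. An edge between $V_s$ and $V_t$ avoids $s$ and $t$, so it contributes $(a_s-a_t)^2$. Hence
\[Q_T(\hat a)=Q_H(a)+\sum_{s\in S}d(s)\,a_s^2.\]
The entries of $\hat a$ on the sets $N[s]$ alone give
\[\|\hat a\|^2\geqslant\sum_{s\in S}\big(4+d(s)\big)a_s^2.\]
Subtracting proves the lemma.
\end{proof}

The next lemma ensures that the eigenvalues we obtain are strictly below $1$.

\begin{lemma}\label{lem:strict}
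No nonzero lift $x$ satisfies $L(T)x=x$.
\end{lemma}

\begin{proof}
Suppose that one does. Root $T$, and choose $w$ of greatest depth with $x_w\neq0$. If $w$ had a child $c$, then $x$ would vanish at $c$ and at its children, and the eigenvalue equation at $c$ would read $-x_w=0$. So $w$ is a leaf. Let $u$ be its neighbour. The equation at $w$ reads $x_w-x_u=x_w$, so $x_u=0$. But the part containing $w$ is connected and has at least two vertices, so it contains $u$. This is a contradiction, since a lift that vanishes at one vertex of a part vanishes on the whole part.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

The lower bound is Lemma~\ref{lem:HJT}, and the one-vertex tree has $\gamma=\mu=1$. For any other tree $T$, take a packing $S$ from Lemma~\ref{lem:pack}, form $H$ as in Section~\ref{sec:lift}, and take $W\subseteq\R^S$ from Lemma~\ref{lem:four}. By Lemmas~\ref{lem:lift} and~\ref{lem:strict}, the subspace $\{\hat a:a\in W\}$ satisfies the hypotheses of Lemma~\ref{lem:var}(b). Therefore
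\[\mu(T)\geqslant\dim W>\tfrac34|S|\geqslant\tfrac34\gamma(T).\]
This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
Taking $W$ to be the span of the eigenvectors of $L(H)$ with eigenvalue at most $4$ gives the inequality $\mu(T)\geqslant m_H[0,4]$ stated in the introduction.
\end{remark}

\section{Tight Example}\label{sec:tight}

The following trees are those of \cite{RS}. We check them with Lemma~\ref{lem:var} in place of the diagonalization algorithm.

For $k\geqslant2$, take $k$ disjoint paths $u_iv_iw_i$, and join every $u_i$ to a new vertex $r$. Attach one pendant path of length two at each $u_i$, and two such paths at each $w_i$. Call the resulting tree $T_k$. Its $3k$ leaves and the $k$ vertices $v_i$ form a packing. A dominating set meets every closed neighbourhood, so $\gamma(T_k)\geqslant4k$.

Suppose that $x$ vanishes at $r$ and at the $3k$ penultimate vertices. Since $u_i,v_i,w_i$ have degrees $3,2,3$, we get
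\begin{align*}
Q_{T_k}(x)-\|x\|^2
&=\sum_{i=1}^k\big(2x_{u_i}^2+x_{v_i}^2+2x_{w_i}^2-2x_{u_i}x_{v_i}-2x_{v_i}x_{w_i}\big)\\
&=\sum_{i=1}^k\big((x_{u_i}-x_{w_i})^2+(x_{u_i}-x_{v_i}+x_{w_i})^2\big)\geqslant0.
\end{align*}
Lemma~\ref{lem:var}(a) gives $\mu(T_k)\leqslant3k+1$. Thus $\gamma(T_k)/\mu(T_k)\geqslant4k/(3k+1)$, and no constant smaller than $4/3$ works in Theorem~\ref{thm:main}.

\section{The Bound for High-Degree Trees}\label{sec:high}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:high}}]
The hypothesis excludes the one-vertex tree, so $p(T)\geqslant1$. Take a packing $S$ from Lemma~\ref{lem:pack}, and let $q$ be the number of $s\in S$ for which $N[s]$ contains no penultimate vertex. The sets $N[s]$ are disjoint, so $\gamma(T)\leqslant|S|\leqslant p(T)+q$. We may therefore assume that $q\geqslant1$.

A closed neighbourhood that contains a leaf also contains the neighbour of that leaf. Hence each of these $q$ sets consists of deep vertices, and so has at least $k+1$ of them. Delete the leaves of $T$ to obtain a tree $T'$. The deep vertices keep their degrees, and every leaf of $T'$ is penultimate in $T$. Counting the leaves of $T'$ by the degree-sum formula gives
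\[p(T)\geqslant2+\sum_{v:\,d_{T'}(v)\geqslant2}\big(d_{T'}(v)-2\big)\geqslant2+q(k+1)(k-2).\]
Thus $q<p(T)/((k-2)(k+1))$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The proof shows where the constant $4/3$ comes from. Doubling the entry at $s$ adds $d(s)a_s^2$ to the Laplacian form, and the neighbours of $s$ add exactly the same amount to the squared norm. What remains is the mass $4a_s^2$ at $s$ itself, whatever its degree. This moves the threshold from $1$ to $4$, and fewer than a quarter of the Laplacian eigenvalues of a tree exceed $4$.

The algorithmic proof in \cite{RS} also yields the intermediate estimate $\gamma(T)\leqslant\mu(T)+(p(T)-1)/3$ for trees without adjacent vertices of degree two. Our argument bypasses this estimate and does not reprove it. It would be interesting to know whether the contracted tree $H$ can help to characterize the trees with $\mu(T)=\gamma(T)$, a problem raised in \cite{CJT,RS}.

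\end{document}
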